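\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\STP}{\mathrm{STP}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\hf}{\tfrac12}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}\par\smallskip}

\title{\textbf{Sharp Total Positivity Thresholds of Every Order for the $SL(2,\R)$ Conformal Block, and the Role of Dimension and Spin}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ouimet and Richards [arXiv:2609.21210] proved that the conformal block $z^{\Delta}{}_2F_1(\Delta,\Delta;2\Delta;z)$ is strictly totally positive of order infinity for $\Delta\geq\tau$ exactly when $\tau\geq1/2$. We strengthen this theorem in three ways. First, we find the sharp threshold for arbitrary external dimensions. Second, we find the sharp threshold $\tau_n$ at every finite order $n$. Li's critical value $0.32315\ldots$ is $\tau_3=\tau_4$, and $1/2-\tau_n\sim\kappa/n$ for a constant $\kappa>0$ given by an extremal problem. Third, the diagonal block of spin $\ell$ in $d$ dimensions is totally positive of order infinity on some half-line of $\Delta$-values if and only if $d$ is an odd integer and $\ell\leq1$. For $d=3$, the sharp scalar threshold is $3/2$.
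\end{abstract}

\section{Introduction}

A correlation function in a conformal field theory can be expanded in special functions called conformal blocks, one for each exchanged operator. The conformal bootstrap draws its conclusions from the signs of linear combinations of these functions and their derivatives. It is therefore useful to know when determinants formed from blocks have a fixed sign. When they do, the blocks generate a cyclic polytope, whose faces are known; see Arkani-Hamed, Huang, and Shao \cite{AHS}.

In one dimension, the blocks are
\[
G^{a,b}_{\Delta}(z):=z^{\Delta}\,{}_2F_1(\Delta+a,\Delta+b;2\Delta;z),\qquad \Delta>0,\quad 0<z<1.
\]
The real parameters $a,b$ measure differences between the external dimensions, and we write $G_\Delta:=G^{0,0}_\Delta$. In $d$ dimensions, a block also carries a spin $\ell$ and depends on two variables $z,\bar z$. Its restriction to $z=\bar z$, for equal external dimensions, is denoted by $\mathcal G^{d,\ell}_\Delta(z)$; see \eqref{eq:HOR} below.

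A kernel $K$ on a product of two intervals is called \emph{totally positive of order $n$}, or $\TP_n$, when its minors $\det[K(x_i,y_j)]_{i,j=1}^m$ with $m\le n$, $x_1<\dots<x_m$, and $y_1<\dots<y_m$ are nonnegative. It is called $\STP_n$ when they are strictly positive. The subscript $\infty$ means that the property holds for all $n$.

Li \cite{Li} studied the total positivity of $G_\Delta(z)$ and found violations below a critical value, reported as $0.32315626$. Ouimet and Richards \cite[Theorem~5.1]{OR} then proved that $G_\Delta(z)$ is $\STP_\infty$ on $[\tau,\infty)\times(0,1)$ if and only if $\tau\ge1/2$. Their negative minors come from an argument by contradiction, which does not bound their order. In higher dimensions, Sen, Sinha, and Zahed \cite{SSZ} examined determinants of derivatives at $z=1/2$, numerically and in a $1/\Delta$ expansion, and found positivity for large $\Delta$; see also \cite{HLL}. These works raise three questions. How does the threshold depend on the external dimensions? What is the threshold at a given order? Is there a threshold at all when $d>1$?

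We answer the three questions. Theorem~\ref{thm:ab} gives the sharp threshold for all $a,b\in\R$. Theorem~\ref{thm:finite} gives the sharp threshold $\tau_n$ for $G_\Delta(z)$ at every order $n$, identifies Li's number, and determines the rate at which $\tau_n\to1/2$; letting $n\to\infty$ recovers \cite[Theorem~5.1]{OR}. Theorem~\ref{thm:d} shows that $\mathcal G^{d,\ell}_\Delta(z)$ has a finite threshold if and only if $d$ is odd and $\ell\le1$. In all other cases, including $d=2$ and $d=4$, total positivity of order infinity fails on every interval of $\Delta$-values above the unitarity bound. One quantity is not determined here. For odd $d\ge5$, we prove only that the scalar threshold lies in $[d/2,d-2]$, and that the natural guess $d/2$ is false for $d\ge7$.

At finite order, we start from the boundary Hankel matrices of \cite{OR}. We show that they are the endpoints of matrix flows that are monotone in $z$, so that the sign of every minor is controlled by the limit $z\to1$.

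For the negative results at infinite order, we work near $z=0$ instead. We expand a pure power in blocks and prove that each pole of an expansion coefficient forces negative minors on an explicit interval. This criterion does not require a second-order differential equation, which is why it applies in higher dimensions.

Section~\ref{sec:def} fixes the notation, and Section~\ref{sec:tools} states the general tools. Sections~\ref{sec:ab}, \ref{sec:finite}, and~\ref{sec:d} treat external dimensions, finite orders, and higher dimensions, respectively. Appendix~\ref{app:pole} proves the pole criterion. Appendices~\ref{app:rate} and~\ref{app:seven} contain two asymptotic calculations.

\section{Definitions and notation}\label{sec:def}

We write $\N_0=\N\cup\{0\}$, $(x)_k$ for the rising factorial, $B$ for the beta function, $\psi=\Gamma'/\Gamma$, and $\gamma$ for Euler's constant. Standard identities for these functions and for ${}_pF_q$ are taken from \cite{DLMF}. The Wronskian in a variable $x$ is $W_x$, and $\theta_x:=x\partial_x$. For a smooth kernel $K(s,x)$, let
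\[
D_n(s,x):=\det\big[\partial_s^i\partial_x^jK(s,x)\big]_{i,j=0}^{n-1},\qquad D_0:=1.
\]

For the diagonal blocks, we assume either that $d\ge2$ is real and $\ell\in\N_0$, or that $(d,\ell)=(1,0)$. Write $\ell=2L+\epsilon$ with $\epsilon\in\{0,1\}$, and put
\[
\alpha:=\frac d2-1,\quad \beta:=\alpha+\epsilon,\quad p_0:=\beta+L-\frac12,\quad s:=\frac{\Delta+\epsilon}2,\quad w:=\frac{z^2}{4(1-z)}.
\]
Hogervorst, Osborn, and Rychkov \cite[Eqs.~(3.14) and (3.28)]{HOR} showed that the block normalized by $\mathcal G^{d,\ell}_\Delta(z)\sim z^\Delta$ as $z\to0$ equals $4^s(z^{-1}-\hf)^\epsilon K^{d,\ell}(s,w)$, where
\begin{multline}\label{eq:HOR}
K^{d,\ell}(s,w):=\frac{(s+\hf)_L}{(s)_L(s-p_0)_L}\sum_{j=0}^L\binom Lj\frac{(\hf)_j(L+\beta)_j(s-\beta-L)_{L-j}}{(s+\hf)_j}\\
\times w^s\,{}_3F_2(s,s+j,s-\alpha;\,2s-\beta,s+j+\hf;\,-w).
\end{multline}
A quadratic transformation gives $\mathcal G^{1,0}_\Delta=G_\Delta$. The unitarity bound $\Delta_{\mathrm u}$ is $\max\{0,\alpha\}$ if $\ell=0$, and $d-2+\ell$ if $\ell\ge1$.

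\section{General tools for total positivity}\label{sec:tools}

The signs of minors are unchanged by increasing changes of variables and by positive factors that depend on one variable. The kernel $e^{xy}$ is $\STP_\infty$. We use these facts without further comment.

\begin{lemma}[Derivatives and sign changes]\label{lem:basic}
Let $K$ be a smooth kernel on $I\times J$.
\begin{enumerate}
\item[(a)] If $D_1,\dots,D_n>0$ on $I\times J$, then $K$ is $\STP_n$.
\item[(b)] If $D_n<0$ at an interior point, then $K$ has negative minors of order $n$ in every neighborhood of that point.
\item[(c)] If a real linear combination of the functions $\partial_x^jK(\cdot,x_0)$, $0\le j<n$, strictly alternates in sign at $n+1$ points, then $K$ is not $\TP_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), see \cite[Chapter~2]{Karlin}. For (b), see \cite[Lemma~B.1]{OR}. In (c), replace the derivatives by difference quotients. This gives a combination of $n$ columns of $K$ with $n$ sign changes, which the variation diminishing property \cite[Chapter~5]{Karlin} forbids for a $\TP_n$ kernel.
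\end{proof}

\begin{lemma}[Positive decaying solutions]\label{lem:Darboux}
Let $V\in C^\infty((0,\infty))$ and $0\le\sigma_1<\dots<\sigma_n$. Suppose that $u_i>0$ solves $u_i''=(V+\sigma_i^2)u_i$, and that $e^{\sigma_ix}u_i\to1$ and $e^{\sigma_ix}u_i'\to-\sigma_i$ as $x\to\infty$. Then $\det[u_i(x_j)]>0$ whenever $x_1>\dots>x_n>0$.
\end{lemma}

\begin{proof}
This is \cite[Lemmas~5.3 and~5.4]{OR}. A closely related Darboux argument appears in \cite{Salazar}.
\end{proof}

We say that a kernel is of \emph{hypergeometric type} if it is a finite sum
\begin{equation}\label{eq:type}
K(s,w)=\sum_jR_j(s)\,w^s\,{}_3F_2(s+a_{1j},s+a_{2j},s+a_{3j};\,2s+b_{1j},s+b_{2j};\,-w)
\end{equation}
with real parameters, where the $R_j$ are real rational functions that are bounded at infinity, have only real poles, and sum to one. Let $s_K$ be the largest among the numbers $-b_{1j}/2$, the numbers $-b_{2j}$, and the poles of the $R_j$. The \emph{inverse coefficients} of $K$ are the rational functions $e_0=1,e_1,e_2,\dots$ defined by the formal identity
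\begin{equation}\label{eq:inverse}
w^s=\sum_{k=0}^\infty e_k(s)K(s+k,w).
\end{equation}
The following criterion is our main tool. Its proof is deferred to Appendix~\ref{app:pole}.

\begin{theorem}[The pole criterion]\label{thm:pole}
Let $K$ be of hypergeometric type, and suppose that $e_k$ has a pole at $p$. Then, for every nonempty open interval $I\subseteq(s_K,p+k/2)$ and every $w_0>0$, the kernel $K$ is not $\TP_\infty$ on $I\times(0,w_0)$.
\end{theorem}

For a single summand, the $e_k$ are given by a classical series inversion.

\begin{lemma}[Inverse coefficients]\label{lem:inverse}
If \eqref{eq:type} has one term, then
\[
e_k(s)=\frac{(s+a_1)_k(s+a_2)_k(s+a_3)_k}{k!\,(2s+b_1+k-1)_k\,(s+b_2)_k}.
\]
\end{lemma}

\begin{proof}
Put $x=2s+b_1$. With these $e_k$, the coefficient of $w^{s+m}$, $m\ge1$, on the right of \eqref{eq:inverse} is a multiple of
\[
\sum_{k=0}^m(-1)^k\binom mk\frac{x+2k-1}{(x+k-1)_{m+1}}
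=\sum_{k=0}^m(-1)^k\left[\frac{\binom{m-1}k}{(x+k)_m}+\frac{\binom{m-1}{k-1}}{(x+k-1)_m}\right]=0.\qedhere
\]
\end{proof}

\section{Total positivity for arbitrary external dimensions}\label{sec:ab}

Call the pair $(a,b)$ \emph{exceptional} if $\{|a|,|b|\}=\{0,1/2\}$.

\begin{theorem}\label{thm:ab}
Let $a,b\in\R$. Put $\tau(a,b):=0$ if $(a,b)$ is exceptional, and otherwise put
\[
\tau(a,b):=\hf\max\{1,\ |a-b|-|a+b|\}.
\]
For $\tau>0$, the kernel $G^{a,b}_\Delta(z)$ on $[\tau,\infty)\times(0,1)$ is $\STP_\infty$ if $\tau\ge\tau(a,b)$, and is not $\TP_\infty$ if $\tau<\tau(a,b)$.

Moreover, if $(a,b)$ is not exceptional, then the kernel is not $\TP_\infty$ on $I\times(0,z_1)$ for any nonempty open interval $I\subseteq(0,1/2)$ and any $z_1\in(0,1)$.
\end{theorem}

Since $G^{a,b}_\Delta=G^{b,a}_\Delta=(1-z)^{-a-b}G^{-a,-b}_\Delta$, we may assume that $a\ge|b|$. In the nonexceptional case, we then have $\tau(a,b)=\max\{1/2,-b\}$.

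\subsection{Proof of the sufficiency portion of Theorem~\ref{thm:ab}}

Let $z=\operatorname{sech}^2(x/2)$, $\sigma=\Delta-1/2$, and
\[
u(x):=4^{-\sigma}z^{-1/2}(1-z)^{(a+b)/2+1/4}G^{a,b}_\Delta(z).
\]
The hypergeometric equation becomes $u''=(V+\sigma^2)u$, where
\[
V(x)=\frac{(a+b)^2-1/4}{4\sinh^2(x/2)}-\frac{(a-b)^2-1/4}{4\cosh^2(x/2)}.
\]
For large $x$, the function $e^{\sigma x}u$ is a convergent power series in $e^{-x}$ with constant term one. If $\Delta\ge\max\{1/2,-b\}$, then $\sigma\ge0$, and $u>0$ because the series defining $G^{a,b}_\Delta$ has nonnegative coefficients. Since $z$ decreases with $x$, Lemma~\ref{lem:Darboux} gives the $\STP_\infty$ property.

In the exceptional case, $V=0$. The power series then reduces to its constant term for every $\sigma>-1/2$, and $u=e^{-\sigma x}$ is an exponential kernel. \qed

\subsection{Proof of the sharpness assertion in Theorem~\ref{thm:ab}}

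By Pfaff's transformation,
\begin{equation}\label{eq:Pfaff}
w^\Delta\,{}_2F_1(\Delta+a,\Delta-b;2\Delta;-w)=(1+w)^{-a}\,G^{a,b}_\Delta\Big(\frac w{1+w}\Big).
\end{equation}
The left-hand side is of hypergeometric type with $s_K=0$; take $a_3=b_2=0$. By Lemma~\ref{lem:inverse}, its inverse coefficients are
\[
e_k(s)=\frac{(s+a)_k(s-b)_k}{k!\,(2s+k-1)_k}.
\]
If $ab\ne0$, then $e_1$ has a pole at $0$. If $ab=0$ and $(a,b)$ is not exceptional, then $e_2$ has a pole at $-1/2$. In both cases $p+k/2=1/2$, and Theorem~\ref{thm:pole} gives the last assertion of Theorem~\ref{thm:ab}.

It remains to treat $\tau<-b$. Choose $\Delta\ge\tau$ with $-1<\Delta+b<0$. The $k$th coefficient of the series defining $G^{a,b}_\Delta$ is then asymptotic to $-Ck^{a+b-1}$ with $C>0$. Since $a+b\ge0$, we have $G^{a,b}_\Delta(z)\to-\infty$ as $z\to1$, so the kernel is not even $\TP_1$. \qed

\section{Total positivity of finite order}\label{sec:finite}

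As in \cite{OR}, define, for $0<\xi<1/4$,
\[
h(\xi):=-2\gamma-2\psi(\hf-\sqrt\xi),\qquad h_k:=\frac{h^{(k)}}{k!},\qquad H_m:=[h_{i+j}]_{i,j=1}^m .
\]
We shall see that $\det H_m$ has a smallest zero $\xi_m$ in $(0,1/4)$. Put
\[
\tau_1=\tau_2:=0,\qquad \tau_{2m+1}=\tau_{2m+2}:=\hf-\sqrt{\xi_m},\qquad m\in\N.
\]
Also define
\[
\mathcal I(F):=\int_0^\infty F(\zeta)^2\tanh\Big(\frac\pi\zeta\Big)\frac{\rd\zeta}\zeta,\qquad
\mathcal J(F):=\sum_{\nu\in\N_0+1/2}\frac2\nu\,F\Big(\frac\ii\nu\Big)^2 .
\]
Let $\kappa$ be the infimum of the exponential types of the even real entire functions $F\not\equiv0$ with $F(0)=0$ and $\mathcal I(F)\le\mathcal J(F)$.

\begin{theorem}\label{thm:finite}
Let $n\in\N$ and $\tau>0$. The kernel $G_\Delta(z)$ on $[\tau,\infty)\times(0,1)$ is $\STP_n$ if $\tau\ge\tau_n$, and is not $\TP_n$ if $\tau<\tau_n$. Moreover:
\begin{enumerate}
\item[(i)] We have $0<\tau_3<\tau_5<\cdots$, and $\tau_3=0.32315\ldots$ is the unique root in $(0,1/2)$ of $\psi'(\Delta)+(\hf-\Delta)\psi''(\Delta)=0$.
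\item[(ii)] If $\tau_{2m-1}<\Delta_0<\tau_{2m+1}$, then there are negative minors of order $2m+1$ whose $\Delta$-values are arbitrarily close to $\Delta_0$ and whose $z$-values are arbitrarily close to one.
\item[(iii)] We have $0<\kappa<\infty$, and $n(\hf-\tau_n)\to\kappa$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

Part (iii) is proved in Appendix~\ref{app:rate}. For the rest, we work with the kernel $q(\Delta,y):=B(\Delta,\Delta)G_\Delta(1-e^{-y})$, $y>0$, and we write $\xi=(\Delta-\hf)^2$.

\begin{lemma}[Boundary data]\label{lem:OR}
The kernel $q$ satisfies $\partial_y^2q=(\xi-\frac14)\omega q$, where $\omega:=e^{-y}(1-e^{-y})^{-2}$. For $\Delta<1/2$, as $y\to\infty$,
\begin{equation}\label{eq:qinf}
q=y+h(\xi)+O(ye^{-y}),\qquad \partial_yq=1+O(ye^{-y}),
\end{equation}
and these estimates may be differentiated in $\Delta$. For $k\ge1$,
\begin{equation}\label{eq:mu}
h_k(\xi)=\int_\R\frac{\rd\mu(t)}{(t-\xi)^{k+1}},\qquad
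\mu:=\mathbf 1_{\{t<0\}}\tanh(\pi\sqrt{-t})\,\rd t+\sum_{\nu\in\N_0+1/2}4\nu\,\delta_{\nu^2}.
\end{equation}
\end{lemma}

\begin{proof}
See \cite[Lemmas~5.5 and~B.5]{OR} and their proofs. There, $\mu$ is identified as the Herglotz measure of $h$, and \eqref{eq:mu} is stated for $k\ge2$. It also holds for $k=1$, because $h(\ii v)=O(\log v)$ as $v\to\infty$, which excludes a linear term in the Herglotz representation.
\end{proof}

\subsection{Proof of the threshold assertions in Theorem~\ref{thm:finite}}

Step~1 locates the point at which $H_m$ ceases to be negative definite. Step~2 expresses the determinants $D_n$ of $q$ through two symmetric matrices, and Step~3 shows that these matrices are monotone in $y$. Step~4 combines these facts.

\step{Step 1: The signature of $H_m$.}

By \eqref{eq:mu}, the matrix $H_m(\xi)$ is congruent to the quadratic form
\begin{equation}\label{eq:Q}
Q_{m,\xi}(P):=\int_\R\frac{P(t)^2}{(t-\xi)^{2m+1}}\,\rd\mu(t)
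\end{equation}
on real polynomials of degree less than $m$; take $P(t)=\sum_{i=1}^mv_i(t-\xi)^{m-i}$. For fixed $P\ne0$,
\[
\partial_\xi Q_{m,\xi}(P)=(2m+1)\int_\R\frac{P(t)^2}{(t-\xi)^{2m+2}}\,\rd\mu(t)>0 .
\]
As $\xi\downarrow0$, the part of the integral near $t=0$ forces $Q_{m,\xi}(P)\to-\infty$. By monotonicity and compactness of the unit sphere, $Q_{m,\xi}$ is negative definite for small $\xi$. As $\xi\uparrow1/4$, the atom at $1/4$ forces $Q_{m,\xi}(1)\to+\infty$.

The maximum of $Q_{m,\xi}$ on the unit sphere is therefore continuous, strictly increasing, and zero at exactly one point $\xi_m$. Thus $H_m(\xi)$ is negative definite for $\xi<\xi_m$, is singular and negative semidefinite at $\xi_m$, and has a positive eigenvalue for $\xi>\xi_m$. In particular, $\xi_m$ is the smallest zero of $\det H_m$.

Let $\xi=\xi_m$, and choose $P\neq0$ with $Q_{m,\xi}(P)=0$. For small $\varepsilon>0$,
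\[
Q_{m+1,\xi}\big((t-\xi+\varepsilon)P\big)=2\varepsilon\int_\R\frac{P(t)^2}{(t-\xi)^{2m+2}}\,\rd\mu(t)+O(\varepsilon^2)>0 .
\]
Hence $\xi_{m+1}<\xi_m$. The equation in (i) is $h''(\xi)=0$, so (i) follows.

\step{Step 2: Reduction of $D_n$ to two symmetric matrices.}

Near $y=0$, we have $q=B(\Delta,\Delta)y^\Delta E(\Delta,y)$, where $E$ is analytic and $E(\Delta,0)=1$. Thus $\theta_y^jq=B(\Delta,\Delta)y^\Delta(\Delta^j+O(y))$. Since $W_\Delta(1,\Delta,\dots,\Delta^{n-1})>0$, it follows that, for each $n$ and $\Delta$,
\begin{equation}\label{eq:small}
D_n(\Delta,y)>0\qquad\text{for all sufficiently small }y.
\end{equation}

Fix a value $\Delta\ne1/2$, let $\xi_*$ be the corresponding value of $\xi$, and use $\xi$ as a local coordinate. Put $M:=\partial_yq/q$, and let $M_k$ and $q_k$ be the Taylor coefficients of $M$ and $q$ at $\xi_*$.

By the differential equation, the list $q,\partial_yq,\partial_y^2q,\dots$ is obtained from the list $q,qM,\xi q,\xi qM,\xi^2q,\dots$ by a triangular matrix. This matrix does not depend on $\xi$, and its diagonal entries are powers of $\omega$. Hence $D_n$ is a nonvanishing multiple of the $\xi$-Wronskian of the first $n$ functions among $1,M,\xi,\xi M,\dots$. Replace the powers of $\xi$ by powers of $\xi-\xi_*$ and expand along the polynomials, as in \cite[Lemma~B.3]{OR}. The result is a nonzero constant times $\det[M_{i+j-1}]_{i,j=1}^m$ if $n=2m$, and a nonzero constant times $\det[M_{i+j}]_{i,j=1}^m$ if $n=2m+1$.

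Let $\mathsf T$ be the invertible lower triangular matrix $[q_{i-j}]_{i,j=1}^m$, and define
\[
\mathsf A_m(y):=\mathsf T[M_{i+j-1}]\mathsf T^\top,\qquad \mathsf B_m(y):=-\mathsf T[M_{i+j}]\mathsf T^\top .
\]
Then $D_{2m}$ and $D_{2m+1}$ equal $\det\mathsf A_m$ and $\det\mathsf B_m$, respectively, times continuous nonvanishing functions of $y$. Up to congruence and sign, these are the matrices that test $M$ for matrix monotonicity and convexity in Loewner's theory; see \cite{Donoghue}.

\step{Step 3: Monotonicity in $y$.}

Put $R(\xi):=(M(\xi)-M_0)/(\xi-\xi_*)$. The $(i,j)$ entries of $\mathsf A_m$ and $\mathsf B_m$ are the coefficients of $(\xi-\xi_*)^{i-1}(\eta-\xi_*)^{j-1}$ in
\[
\mathsf a(\xi,\eta):=q(\xi)q(\eta)\frac{M(\xi)-M(\eta)}{\xi-\eta},\qquad
\mathsf b(\xi,\eta):=-q(\xi)q(\eta)\frac{R(\xi)-R(\eta)}{\xi-\eta}.
\]
We have $\partial_yM=(\xi-\frac14)\omega-M^2$ and $\partial_yR=\omega-(M+M_0)R$. Therefore
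\[
\partial_y\big(R(\xi)-R(\eta)\big)=-\big(M(\xi)+M(\eta)\big)\big(R(\xi)-R(\eta)\big)-(\xi-\eta)R(\xi)R(\eta).
\]
Together with $\partial_yq=Mq$, these equations give
\[
\partial_y\mathsf a=\omega\,q(\xi)q(\eta),\qquad \partial_y\mathsf b=q(\xi)R(\xi)\,q(\eta)R(\eta).
\]
Thus $\partial_y\mathsf A_m$ and $\partial_y\mathsf B_m$ are positive semidefinite.

As $y\to0$, the function $yM$ tends to $\Delta=\hf\pm\sqrt\xi$ together with all its $\xi$-derivatives. For $k\ge1$, the $k$th Taylor coefficient of $\sqrt\xi$ at $\xi_*$ is
\[
\frac1\pi\int_{-\infty}^0\frac{\sqrt{-t}\,\rd t}{(t-\xi_*)^{k+1}}.
\]
Hence, for small $y$, both $\mathsf A_m$ and $\mathsf B_m$ are positive definite if $\Delta>1/2$, and both are negative definite if $\Delta<1/2$.

If $\Delta<1/2$ and $y\to\infty$, then \eqref{eq:qinf} shows that $\mathsf T/y$ tends to the identity and that $y^2M_k\to-h_k$ for $k\ge1$. Consequently,
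\begin{equation}\label{eq:limits}
\mathsf A_m(y)\to-[h_{i+j-1}(\xi_*)]_{i,j=1}^m,\qquad \mathsf B_m(y)\to H_m(\xi_*).
\end{equation}

\step{Step 4: The signs of the determinants.}

Note that $D_1=q>0$. If $\Delta>1/2$, then $\mathsf A_m$ and $\mathsf B_m$ remain positive definite for all $y$. By \eqref{eq:small}, every $D_n$ is then positive.

Next consider $\Delta=1/2$. For $\Delta>1/2$, Sylvester's identity gives
\[
\partial_\Delta\partial_y\log D_n=D_{n-1}D_{n+1}/D_n^2>0.
\]
Thus, for $y<y'$, the ratio $D_n(\Delta,y')/D_n(\Delta,y)$ increases with $\Delta$, and
\[
0\le D_n(\hf,y')\le D_n(\hf,y)\,\frac{D_n(1,y')}{D_n(1,y)} .
\]
A zero of the analytic function $D_n(\hf,\cdot)$ would make it vanish identically, contrary to \eqref{eq:small}. Hence $D_n(\hf,y)>0$.

Finally, let $\Delta<1/2$. The first limit in \eqref{eq:limits} is negative definite by \eqref{eq:mu}. By monotonicity, so is $\mathsf A_m(y)$ for every $y$, and hence $D_{2m}>0$.

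Suppose that $\Delta\ge\tau_{2m+1}$, so that $H_m(\xi_*)$ is negative semidefinite. For $v\ne0$, the function $v^\top\mathsf B_m(y)v$ is analytic, nondecreasing, nonpositive, and negative near $y=0$. It is therefore negative everywhere, and $D_{2m+1}>0$. Since $(\tau_n)$ is nondecreasing, Lemma~\ref{lem:basic}(a) proves the $\STP_n$ property for $\tau\ge\tau_n$.

Suppose instead that $\tau_{2m-1}<\Delta<\tau_{2m+1}$. Then $H_m(\xi_*)$ has a positive eigenvalue, while its leading submatrix of order $m-1$ is negative definite. Its determinant thus has sign $(-1)^{m-1}$, whereas $\det\mathsf B_m(y)$ has sign $(-1)^m$ for small $y$. By \eqref{eq:small} and \eqref{eq:limits}, $D_{2m+1}(\Delta,y)<0$ for all large $y$. Lemma~\ref{lem:basic}(b) now gives (ii), and with it the sharpness of $\tau_n$. \qed

\section{Total positivity of the diagonal blocks in $d$ dimensions}\label{sec:d}

\begin{theorem}\label{thm:d}
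The kernel $\mathcal G^{d,\ell}_\Delta(z)$ is $\TP_\infty$ on $[\tau,\infty)\times(0,1)$ for some $\tau$ if and only if $d$ is an odd integer and $\ell\le1$. More precisely:
\begin{enumerate}
\item[(i)] If $d$ is odd and $\ell\le1$, then the kernel is $\STP_\infty$ for $\Delta\ge\max\{d/2,\,d-2+\ell\}$ and $0<z<1$.
\item[(ii)] In every other case, it is not $\TP_\infty$ on $I\times(0,z_1)$ for any nonempty open interval $I\subseteq(\Delta_{\mathrm u},\infty)$ and any $z_1\in(0,1)$.
\item[(iii)] If $d$ is odd and $\ell=0$, then the conclusion of (ii) holds for $I\subseteq(\Delta_{\mathrm u},d/2)$.
\item[(iv)] If $d\ge7$ is odd and $\ell=0$, then the kernel is not $\TP_{(d+5)/2}$ on $(d/2,\infty)\times(0,1)$.
\end{enumerate}
\end{theorem}

In particular, the sharp scalar threshold is $d/2$ for $d=1$ and $d=3$. For every odd $d\ge3$, the spin-one block is $\STP_\infty$ on the whole unitary range. Part (iv) is proved in Appendix~\ref{app:seven}. Throughout this section, $K=K^{d,\ell}$.

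\subsection{Proof of the sufficiency portion of Theorem~\ref{thm:d}}

Let $d=2N+1$ and $L=0$, and define $g(s,w):=w^s\,{}_2F_1(s,s;2s-\beta;-w)$. The hypothesis of (i) gives $s\ge\alpha$ and $s-\beta/2\ge\hf\max\{1,|\beta|\}$. Apply \eqref{eq:Pfaff} with $a=-b=\beta/2$ and with $s-\beta/2$ in place of $\Delta$. By Theorem~\ref{thm:ab}, $g$ is $\STP_\infty$ in this range. Since $s+\hf=s-\alpha+N$, comparison of coefficients gives
\begin{equation}\label{eq:lower}
\prod_{j=0}^{N-1}(\theta_w-\alpha+j)\,K(s,w)=(s-\alpha)_N\,g(s,w).
\end{equation}

Let $s_1<\dots<s_n$ be in this range, and suppose that a nontrivial combination $f$ of the $K(s_i,\cdot)$ has $n$ distinct positive zeros. Assume first that $s_1>\alpha$. For $c\le\alpha$, the function $w^{-c}f$ tends to zero at the origin, so $(\theta_w-c)f$ has at least $n$ positive zeros by Rolle's theorem. Repeat this for each factor in \eqref{eq:lower}. We obtain a nontrivial combination of the $n$ functions $g(s_i,\cdot)$ with $n$ zeros, which is impossible.

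If $s_1=\alpha$, then $N\ge1$ and $K(s_1,w)=w^\alpha$. The first factor $\theta_w-\alpha$ removes this term and leaves at least $n-1$ zeros. The remaining factors give the same contradiction with $n-1$ functions.

Hence no minor $\det[K(s_i,w_j)]$ vanishes. As $\varepsilon\to0$, the minor $\det[K(s_i,\varepsilon w_j)]$ is asymptotic to $\det[(\varepsilon w_j)^{s_i}]>0$. By continuity in $\varepsilon$, every minor is positive. \qed

\subsection{Proof of the negative assertions (ii) and (iii)}

By \eqref{eq:HOR}, $K$ is of hypergeometric type, with $s_K=\beta/2$ if $L=0$ and $s_K=p_0$ if $L\ge1$. In both cases, $\Delta>\Delta_{\mathrm u}$ implies $s>s_K$. By Theorem~\ref{thm:pole}, part (ii) follows once we find a point at which infinitely many $e_k$ have a pole.

\step{Step 1: Spins zero and one.}

For $L=0$, Lemma~\ref{lem:inverse} gives
\[
e_k(s)=\frac{(s)_k^2\,(s-\alpha)_k}{k!\,(2s-\beta+k-1)_k\,(s+\hf)_k}.
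\]
At $s=-1/2$, the numerator is $(-\hf)_k^2(\frac{1-d}2)_k$. If $d$ is not an odd integer, then this is never zero, so every $e_k$ with $k\ge1$ has a pole at $-1/2$. This proves (ii) for $\ell\le1$.

If $d$ is odd and $\ell=0$, then $\alpha\ne0$, and $e_1$ has a pole at $\alpha/2$. Since $\alpha/2+1/2=d/4$ and $s=\Delta/2$, Theorem~\ref{thm:pole} gives (iii).

\step{Step 2: Higher spins.}

Let $L\ge1$, put $\bar s:=\beta+1-s$, and define
\begin{align*}
\Phi(t,s)&:=\sum_{j=0}^L\binom Lj(\hf)_j(L+\beta)_j(s-\beta-L)_{L-j}\frac{(t)_j}{(s)_j(t+\hf)_j}\\
&\phantom{:}=(s-\beta-L)_L\;{}_4F_3(-L,L+\beta,\hf,t;\,s,\bar s,t+\hf;\,1).
\end{align*}
For $s>0$, the poles of $\Phi(\cdot,s)$ are simple and lie among $-\hf,\dots,\hf-L$. The last of these is always present, because only the term $j=L$ contributes to it. The Pfaff--Saalsch\"utz summation gives
\begin{equation}\label{eq:Saal}
\Phi(s,s)=\frac{(s)_L(s-p_0)_L}{(s+\hf)_L},\qquad
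\Phi(\bar s,s)=(s-\beta-L)_L\frac{(s-\hf)_L(\bar s)_L}{(s)_L(\bar s+\hf)_L}.
\end{equation}
By \eqref{eq:HOR}, the coefficient of $w^{s+k}$ in $K(s,w)$ is
\begin{equation}\label{eq:coef}
(-1)^k\frac{(s)_k^2(s-\alpha)_k}{k!\,(2s-\beta)_k(s+\hf)_k}\,\frac{\Phi(s+k,s)}{\Phi(s,s)} .
\end{equation}
The numbers $p_0$, $p_0-\alpha$, and $2p_0-\beta$ are positive. Thus \eqref{eq:coef} is regular for $s>p_0$ and has at most a simple pole at $p_0$. By \eqref{eq:inverse} and induction, each $e_k$ has at most a simple pole at $p_0$.

Suppose that only finitely many $e_k$ have a pole at $p_0$. Let $J$ be the largest such index, with $J=0$ if there is none. For $m>J$, take the residue at $s=p_0$ of the coefficient of $w^{s+m}$ in \eqref{eq:inverse}, and put $t=p_0+m$. After division by the nonzero number
\[
\frac{(-1)^m\,\Gamma(t)^2\,\Gamma(t-\alpha)}{m!\,\Gamma(t+\hf)\,\Gamma(t+L-\hf)},
\]
the result is
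\begin{equation}\label{eq:rational}
\sum_{j=0}^JC_j\,\frac{(t-p_0-j+1)_j}{(t+L-\hf)_j}\,\Phi(t,p_0+j)=0,
\end{equation}
where the $C_j$ do not depend on $m$ and $C_J\ne0$. Since \eqref{eq:rational} holds for infinitely many $t$, it is an identity of rational functions. Note that the numerators $(t-p_0-j+1)_j$ do not vanish for $t<0$.

If $J\le1$, then the last term has a pole of order $J+1$ at $t=\hf-L$, which no other term can cancel. If $J\ge2$, consider $t=\frac32-L-J$. This is $\bar s$ for $s=p_0+J$, so $\Phi(t,p_0+J)\ne0$ by \eqref{eq:Saal}. The last term therefore has a pole at this point, while all the others are regular there. Both cases contradict \eqref{eq:rational}. This completes the proof of (ii). \qed

\appendix

\section{Proof of the pole criterion}\label{app:pole}

For large $n$, we construct a differential operator of order at most $n$ whose action on the kernel has $n+1$ sign changes in $s$. A Chebyshev polynomial supplies $n$ of them, and the pole supplies the last. The linear equation in Step~4 is modeled on the dressing method of inverse scattering \cite{ZS}.

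\step{Step 1: The radial variable.}

Put $w=4r/(1-r)^2$ and
\[
\widehat K(s,r):=4^{-s}K(s,w)=\sum_{k=0}^\infty c_k(s)r^{s+k},\qquad c_0=1.
\]
The $c_k$ are real rational functions. Their poles lie in a set $\Sigma$ that is a finite union of progressions $p-\N_0$, with $\max\Sigma=s_K$. By Cauchy's estimate, $|c_k|\le C^{k+1}$ on each compact subset of $(s_K,\infty)$.

Each $c_k$ is also bounded at infinity. For conformal blocks, this is a known advantage of the radial variable \cite{HR}. To prove it here, note that each summand of \eqref{eq:type} is annihilated by an operator
\[
(\theta_w-s)(\theta_w+s+b_1-1)(\theta_w+b_2-1)+w\prod_{i=1}^3(\theta_w+a_i).
\]
We have $\theta_w=\frac{1-r}{1+r}\theta_r$ and $1+w=(\frac{1+r}{1-r})^2$. After multiplication by $\frac{1+r}{1-r}$, the operator therefore becomes
\[
(\theta_r-s)(\theta_r+s+b_1-1)(\theta_r+b_2-1)+\sum_{j\ge1}r^jU_j(s,\theta_r),
\]
where the polynomials $U_j$ have total degree at most two. The resulting recurrence divides by $k(2s+k+b_1-1)(s+k+b_2-1)$, so boundedness follows by induction.

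Define $\widetilde c_k$ by $r^s=\sum_k\widetilde c_k(s)\widehat K(s+k,r)$. These functions are also rational and bounded at infinity, with poles in $\Sigma$. If $\mathsf S$ denotes the shift $s\mapsto s+1$, then $\sum r^k\widetilde c_k\mathsf S^k$ is a left inverse of the formal series $\sum r^kc_k\mathsf S^k$. It is hence also a right inverse:
\begin{equation}\label{eq:right}
\sum_{j+k=m}c_j(s)\,\widetilde c_k(s+j)=0,\qquad m\ge1.
\end{equation}
Call $(p,k)$ a \emph{polar pair} if $\widetilde c_k$ has a pole at $p$. Expanding $w^s$ in powers of $r$ gives
\[
e_k(s)=4^{-k}\sum_{l=0}^k\frac{(2s)_l}{l!}\,\widetilde c_{k-l}(s+l).
\]
A pole of $e_k$ at $p$ thus yields a polar pair $(p+l,k-l)$ for some $l\ge0$. Consequently, some polar pair $(p,k)$ satisfies $p+k/2\ge\sup I$.

\step{Step 2: The dominant pair.}

For $s_0\in I$, $p\in\Sigma$, and $k\in\N$, put
\[
\Lambda(p,k):=\left(\frac{|p+k-s_0|}{s_0-p}\right)^{1/k}\le\left(1+\frac k{s_0-s_K}\right)^{1/k}.
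\]
The upper bound tends to one as $k\to\infty$. Hence, for each $\Lambda'>1$, only finitely many polar pairs have $\Lambda>\Lambda'$. By Step~1, some polar pair has $\Lambda>1$. Two distinct pairs give equal values of $\Lambda$ for only finitely many $s_0$. We may therefore choose $s_0$ so that a unique polar pair $(p_*,k_*)$ maximizes $\Lambda$. Put $q_*:=p_*+k_*$, so that $q_*>s_0$.

Choose $1<\Lambda'<\Lambda_0<\Lambda_1<\Lambda(p_*,k_*)$ such that every other polar pair has $\Lambda\le\Lambda'$. Then choose $\delta\in(0,1/3)$ so small that $s_0-s_K>4\delta$, that $I_\delta:=[s_0-2\delta,s_0+2\delta]\subseteq I$, and that distinct points of $\Sigma+\mathbb Z$ are more than $4\delta$ apart. We also require, for all real $x$ with $|x-s_0|\le\delta$, that
\begin{equation}\label{eq:ratios}
\frac{q_*-x}{x-p_*}\ge\Lambda_1^{k_*},\qquad\qquad
\left|\frac{s+k-x}{s-x}\right|\le\Lambda_0^k\quad\text{if }|s-p|\le2\delta .
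\end{equation}
The second inequality is required for every polar pair other than $(p_*,k_*)$, and for every pair with $p,p+k\in\Sigma$. One $\delta$ serves all these pairs. Indeed, they have $\Lambda\le\Lambda'$, so the quotient is at most $(\Lambda')^k(1+\eta)/(1-\eta)$, where $\eta=3\delta/(s_0-s_K)$.

Finally, fix an integer $M\ge k_*$ such that
\begin{equation}\label{eq:M}
m+1\le(\delta/4)\Lambda_1^{m/2}\qquad\text{for all }m>M .
\end{equation}
All constants below are independent of $n$.

\step{Step 3: Choice of $r$.}

Let $P(s)=\prod_{i=1}^n(s-x_i)$ be the monic Chebyshev polynomial of $[s_0-\delta,s_0+\delta]$. It takes the values $\pm2(\delta/2)^n$ alternately at $n+1$ points of this interval. Put $\Theta_k(s):=P(s+k)/P(s)$. Then
\[
\Theta_{k_*}(p_*+u)=\Theta_{k_*}(p_*)\prod_{i=1}^n\frac{1+u/(q_*-x_i)}{1-u/(x_i-p_*)}.
\]
For fixed $j$, the coefficient of $u^j$ in the product is $(1+O(1/n))\,\lambda_n^j/j!$, where
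\[
\lambda_n:=\sum_{i=1}^n\Big(\frac1{q_*-x_i}+\frac1{x_i-p_*}\Big)
\]
lies between two positive multiples of $n$.

Let $A(s-p_*)^{-\nu}$ be the leading term of $\widetilde c_{k_*}$ at $p_*$. Put
\[
s_1:=s_0-\frac{3\delta}2,\qquad \varkappa:=k_*\frac{s_1-p_*}{q_*-s_1}>0 .
\]
Since $\Theta_{k_*}(p_*)$ has sign $(-1)^n$, we may restrict $n$ to one parity and define $r=r_n>0$ by
\[
A\,r^{k_*}\,\Theta_{k_*}(p_*)\,\frac{\lambda_n^{\nu-1}}{(\nu-1)!}=\varkappa .
\]
By \eqref{eq:ratios}, $r\le C\Lambda_1^{-n}$. By construction, the principal part of $r^{k_*}\widetilde c_{k_*}\Theta_{k_*}$ at $p_*$ converges coefficientwise to $\varkappa/(s-p_*)$.

\step{Step 4: Cancellation of the poles.}

Let $\Omega:=\{s\in\mathbb C:\operatorname{dist}(s,\Sigma)>\delta\}$, and note that $\Omega+1\subseteq\Omega$. Let $X$ be the space of functions $\phi=\phi_\infty+\sum_{p\in\Sigma}\phi_p$ on $\Omega$, where $\phi_\infty$ is a constant and each $\phi_p$ is holomorphic for $|s-p|>\delta$ and vanishes at infinity, such that
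\[
\|\phi\|:=|\phi_\infty|+\sum_{p\in\Sigma}\,\sup_{|s-p|>\delta}|\phi_p(s)|<\infty .
\]
This is a Banach space. For $F$ bounded and holomorphic on the annulus $\delta<|s-p|<2\delta$, let $[F]_p$ be the sum of the negative powers in its Laurent series. Cauchy's estimates and the maximum principle give $\sup|[F]_p|\le3\sup|F|$. Define
\[
\mathcal A_n\phi:=\sum_{k=1}^M\sum_{p\in\Sigma}\big[r^k\,\widetilde c_k\,\Theta_k\,\phi(\cdot+k)\big]_p .
\]

If $(p,k)$ is not polar, then its term vanishes unless $p+k\in\Sigma$, and in that case $\phi$ may be replaced by $\phi_{p+k}$. Each $\widetilde c_k$ is bounded on $\Omega$. By \eqref{eq:ratios}, the sum of these terms has norm at most $C(\Lambda_0/\Lambda_1)^n\|\phi\|$. The same bound holds for the finitely many polar pairs with $k\le M$ other than $(p_*,k_*)$.

The dominant pair is covered by Step~3, since $\phi$ is holomorphic and bounded by $\|\phi\|$ on a fixed disk around $q_*$. Hence $\mathcal A_n$ converges in operator norm to the rank-one operator
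\[
\mathcal A\phi(s):=\frac{\varkappa\,\phi(q_*)}{s-p_*}.
\]
Its nonzero eigenvalue is $\varkappa/k_*>0$, so $\mathrm{Id}+\mathcal A$ is invertible. For large $n$, the equation $\phi+\mathcal A_n\phi=1$ thus has a solution $\phi=\phi^{(n)}$. By the choice of $\varkappa$,
\begin{equation}\label{eq:philim}
\phi^{(n)}(s)\to(\mathrm{Id}+\mathcal A)^{-1}1=\frac{s-s_1}{s-p_*}\qquad\text{uniformly on }\Omega .
\end{equation}

Define
\[
\Pi(s):=\sum_{k=0}^Mr^k\,\widetilde c_k(s)\,P(s+k)\,\phi(s+k),\qquad s\in\Omega .
\]
The equation for $\phi$ implies that $[\Pi/P]_p=0$ for every $p\in\Sigma$. Hence $\Pi$ extends to an entire function. It is $O(|s|^n)$ at infinity on $\Omega$, and also on the omitted disks by the maximum principle. Therefore $\Pi$ is a polynomial of degree at most $n$.

\step{Step 5: Counting sign changes.}

For $s\in I_\delta$ and large $n$,
\[
r^{-s}\,\Pi(\theta_r)\widehat K(s,r)=\sum_{j=0}^\infty r^jc_j(s)\Pi(s+j)
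=\sum_{m=0}^\infty r^m\,(P\phi)(s+m)\sum_{\substack{j+k=m\\k\le M}}c_j(s)\widetilde c_k(s+j).
\]
Here the coefficients of $\Pi$ are held fixed when $\theta_r$ is applied. By \eqref{eq:right}, the terms with $1\le m\le M$ vanish. Since $|P(s+m)|\le(m+1)^n$, inequality \eqref{eq:M} bounds the sum of the terms with $m>M$ by
\[
\sum_{m>M}(C\Lambda_1^{-n})^m(m+1)^n\le(\delta/4)^n\sum_{m>M}(C\Lambda_1^{-n/2})^m=o\big((\delta/2)^n\big).
\]
Thus $r^{-s}\Pi(\theta_r)\widehat K=P\phi+o((\delta/2)^n)$ uniformly on $I_\delta$.

The limit in \eqref{eq:philim} is positive on $[s_0-\delta,s_0+\delta]$ and negative at $s_0-2\delta$. Moreover, $P(s_0-2\delta)$ has the same sign as $P(s_0-\delta)$ and a larger modulus. For large $n$, the real part of $\Pi(\theta_r)\widehat K(\cdot,r_n)$ therefore strictly alternates in sign at $n+2$ points of $I$. Since $r_n\to0$, Lemma~\ref{lem:basic}(c) shows that $K$ is not $\TP_{n+1}$ on $I\times(0,w_0)$. This concludes the proof of Theorem~\ref{thm:pole}. \qed

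\section{Proof of Theorem~\ref{thm:finite}(iii)}\label{app:rate}

It suffices to consider $n=2m+1$. Let $\xi=\sigma^2$ with $0<\sigma<1/2$. As $P$ ranges over the polynomials of degree less than $m$, the function $F_m(\zeta):=\zeta^{2m}P(-\zeta^{-2})$ ranges over the even polynomials of degree at most $2m$ that vanish at zero. The substitution $t=-\zeta^{-2}$ in \eqref{eq:Q} gives
\begin{equation}\label{eq:QF}
\hf Q_{m,\xi}(P)=\mathcal J(\widetilde F_m)-\mathcal I(\widetilde F_m),\qquad \widetilde F_m(\zeta):=(1+\sigma^2\zeta^2)^{-n/2}F_m(\zeta).
\end{equation}
By the Schwarz lemma, $\mathcal J$ is continuous under uniform convergence on $|\zeta|\le2$ of even holomorphic functions that vanish at zero. Also, $\kappa<\infty$: for $F=1-\cos T\zeta$, we have $\mathcal I(F)=O(T)$, while $\mathcal J(F)$ grows exponentially in $T$.

\subsection{The upper bound}

Let $T>\kappa$, and choose $F$ of type less than $T$ as in the definition of $\kappa$. Multiplication by $\cos\varepsilon\zeta$ decreases $\mathcal I$ and strictly increases $\mathcal J$, so we may assume that $\mathcal I(F)<\mathcal J(F)$.

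Since $\mathcal I(F)$ is finite, $F/\zeta\in L^2(\R)$. By the Paley--Wiener theorem,
\[
F(\zeta)=\zeta\int_0^Tv(t)\sin(t\zeta)\,\rd t
\]
for a real function $v\in L^2(0,T)$. Both functionals are continuous in $v$. Approximating $v$ by a step function, we may assume that $F$ is a finite sum $\sum_jC_j(1-\cos t_j\zeta)$ with $0\le t_j\le T$.

Take $\sigma=T/n$ and $k_j=\lfloor t_j/(2\sigma)\rfloor\le m$. Then
\[
F_m(\zeta):=(1+\sigma^2\zeta^2)^m\sum_jC_j\big\{1-\cos(2k_j\arctan\sigma\zeta)\big\}
\]
is an even polynomial of degree at most $2m$ that vanishes at zero. We have $\widetilde F_m\to F$ locally uniformly, and $|\widetilde F_m|\le C\min\{1,\zeta^2\}$ on $\R$. By dominated convergence, \eqref{eq:QF} is positive for large $m$, which means that $\sqrt{\xi_m}<T/n$. Hence $\limsup n\sqrt{\xi_m}\le\kappa$.

\subsection{The lower bound}

Now take $\sigma=\sqrt{\xi_m}$, and pass to a subsequence on which $n\sigma$ tends to its lower limit $T$. Since $H_m(\xi_m)$ is singular, we may choose $F_m$ with $\mathcal I(\widetilde F_m)=\mathcal J(\widetilde F_m)=1$.

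The weight in $\mathcal I$ is at least a positive multiple of $(1+\zeta^2)^{-1}$. Hence the rational functions $F_m(\zeta)(\zeta+\ii)^{-1}(1-\ii\sigma\zeta)^{-n}$ are bounded in the Hardy space $H^2$ of the upper half-plane. By Cauchy's formula and symmetry,
\[
|F_m(\zeta)|\le C(1+|\zeta|)\,e^{n\sigma|\zeta|}\,|\operatorname{Im}\zeta|^{-1/2}.
\]
Averaging over disks of radius one removes the last factor, at the cost of a larger constant.

A further subsequence therefore converges locally uniformly to an even real entire function $F$ of type at most $T$ with $F(0)=0$. We have $\mathcal J(F)=1$, and $\mathcal I(F)\le1$ by Fatou's lemma. Hence $T\ge\kappa$, and so $T=\kappa$. Finally, $F/\zeta$ is a nonzero element of $L^2(\R)$, so its type is positive by the Paley--Wiener theorem. Thus $\kappa>0$. \qed

\section{Proof of Theorem~\ref{thm:d}(iv)}\label{app:seven}

Let $d=2N+1$ with $N\ge3$, and let $\ell=0$. Put $\nu=d/4$, $s=\nu+\sigma$, and $\xi=\sigma^2$, so that $\Delta>d/2$ means $\sigma>0$. Define
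\[
f:=\frac{\Gamma(\sigma+\nu)^2}{\Gamma(\sigma+1-\nu)^2},\qquad \varphi:=\psi(\sigma+\nu)+\psi(\sigma+1-\nu),
\]
and
\[
\mathcal W(\xi):=W_\xi\big(\partial_\xi^Nf,\ \partial_\xi^N(f\varphi),\ \partial_\xi^N(\xi f)\big).
\]
We show that the $\TP_{N+3}$ property would prevent $\mathcal W$ from changing sign, and then that $\mathcal W$ does change sign.

\subsection{The limit $w\to\infty$}

Let $K_1$ be $K^{d,0}$ divided by the positive factor $\Gamma(2s-\alpha)\Gamma(s+\hf)/\Gamma(s)^3$. For $s>\alpha$, the Mellin--Barnes representation reads
\[
K_1(s,w)=\frac{\Gamma(s)}{\Gamma(s-\alpha)}\,\frac1{2\pi\ii}\int\frac{\Gamma(t)^2\,\Gamma(s-t)}{(t-\alpha)_N\,\Gamma(s-\alpha+t)}\,w^t\,\rd t,
\]
along a vertical line with $\alpha<\operatorname{Re}t<s$. Move the contour to $\operatorname{Re}t=-3/2$, and continue analytically to all $\sigma>0$. This gives
\[
K_1=\sum_{j=0}^{N-1}P_j(\xi)w^{\alpha-j}+C_0f\,(\log w-\varphi+C_1)+\frac{C_2(\xi-\nu^2)f\log w+f_1}{w}+O(w^{-3/2}).
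\]
Here $P_j$ is a polynomial of exact degree $j$, the $C_i$ are constants with $C_0C_2\ne0$, and $f_1$ depends only on $\sigma$. The expansion may be differentiated by $\partial_\sigma$ and $\theta_w$.

Among the polynomials of degree at most $N+2$, take the basis dual to the following functionals: the values at $\alpha,\alpha-1,\dots,\hf$, the value and the derivative at $0$, and the value at $-1$. Apply these polynomials in $\theta_w$ to $K_1$. Up to errors $O(1/w)$, the results are
\[
P_j(\xi)w^{\alpha-j},\qquad C_0f\,(\log w-\varphi+C_1),\qquad C_0f,\qquad C_2(\xi-\nu^2)f\,\frac{\log w}w .
\]
Hence, after division by a positive function of $w$, the determinant $D_{N+3}$ of $K_1$ tends to a nonzero constant times
\[
W_\sigma(1,\xi,\dots,\xi^{N-1},f,f\varphi,\xi f).
\]
For $\sigma>0$, this Wronskian has the sign of $\mathcal W(\xi)$. By Lemma~\ref{lem:basic}(b), it is enough to show that $\mathcal W$ takes both signs on $(0,\infty)$.

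\subsection{The two signs of $\mathcal W$}

As $\xi\to\infty$, we have $f=\xi^{N-1/2}(1+O(1/\sigma))$ and $\varphi=\log\xi+O(1/\sigma)$. These estimates hold in a sector, so they may be differentiated. Thus $\mathcal W$ is asymptotic to a positive multiple of $W_\xi(\xi^{-1/2},\xi^{-1/2}\log\xi,\xi^{1/2})$, which is positive.

Near $\xi=0$, the reflection formulas give
\[
f=E\,\big(1-(-1)^N\sin2\pi\sigma\big),\qquad f\varphi=f\chi+(-1)^N\pi E\cos2\pi\sigma,
\]
where
\[
E:=\frac{\Gamma(\nu+\sigma)^2\Gamma(\nu-\sigma)^2}{2\pi^2},\qquad
\chi:=\psi(\nu+\sigma)+\psi(\nu-\sigma)=\chi_0+\chi_1\xi+\chi_2\xi^2+\cdots .
\]
Both $E$ and $\chi$ are analytic in $\xi$, with $E>0$ and $\chi_2=\psi^{(4)}(\nu)/12<0$.

Replacing $f\varphi$ by $f(\varphi-\chi_0-\chi_1\xi)$ does not change $\mathcal W$. Modulo functions analytic in $\xi$, the three functions in $\mathcal W$ then have the leading terms
\[
c\,\xi^{1/2},\qquad c\chi_2\,\xi^{5/2},\qquad c\,\xi^{3/2},\qquad\text{where }\operatorname{sgn}c=(-1)^{N+1}.
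\]
Since $N\ge3$, the $N$th derivatives of these terms are unbounded at zero and dominate the analytic parts. For $j=1,2,3$, the derivative $\partial_\xi^N\xi^{j-1/2}$ has sign $(-1)^{N-j}$. The negative factor $\chi_2$ cancels the sign of the transposition that puts the exponents in increasing order. For small $\xi$, the sign of $\mathcal W$ is therefore
\[
(-1)^{3(N+1)}(-1)^{3N-6}=-1 .
\]
Since $N+3=(d+5)/2$, this proves Theorem~\ref{thm:d}(iv). \qed

\begin{thebibliography}{99}

\bibitem{AHS} N. Arkani-Hamed, Y.-t. Huang, and S.-H. Shao, On the positive geometry of conformal field theory, \emph{J. High Energy Phys.} 2019(6), 124; arXiv:1812.07739.

\bibitem{Donoghue} W. F. Donoghue, Jr., \emph{Monotone Matrix Functions and Analytic Continuation}, Springer, 1974.

\bibitem{HOR} M. Hogervorst, H. Osborn, and S. Rychkov, Diagonal limit for conformal blocks in $d$ dimensions, \emph{J. High Energy Phys.} 2013(8), 014; arXiv:1305.1321.

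\bibitem{HR} M. Hogervorst and S. Rychkov, Radial coordinates for conformal blocks, \emph{Phys. Rev. D} 87 (2013), 106004.

\bibitem{HLL} Y.-t. Huang, W. Li, and G.-L. Lin, The geometry of optimal functionals, arXiv:1912.01273, 2019.

\bibitem{Karlin} S. Karlin, \emph{Total Positivity}, Vol.~I, Stanford University Press, 1968.

\bibitem{Li} Z. Li, Large $N$ analytical functional bootstrap. Part I. 1D CFTs and total positivity, \emph{J. High Energy Phys.} 2023(7), 167.

\bibitem{DLMF} F. W. J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010, Chapters 5, 15, and 16.

\bibitem{OR} F. Ouimet and D. Richards, Strict total positivity of a Gauss hypergeometric kernel, and the sharp threshold for the one-dimensional $SL(2,\R)$ conformal block, arXiv:2609.21210, 2026.

\bibitem{Salazar} D. S. P. Salazar, Strict total positivity from spectral Darboux and Toeplitz smoothing mechanisms, arXiv:2607.02778, 2026.

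\bibitem{SSZ} K. Sen, A. Sinha, and A. Zahed, Positive geometry in the diagonal limit of the conformal bootstrap, \emph{J. High Energy Phys.} 2019(11), 059; arXiv:1906.07202.

\bibitem{ZS} V. E. Zakharov and A. B. Shabat, A scheme for integrating the nonlinear equations of mathematical physics by the method of the inverse scattering problem. I, \emph{Funct. Anal. Appl.} 8 (1974), 226--235.

\end{thebibliography}

\end{document}
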